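\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\join}{\vee}
\newcommand{\meet}{\wedge}
\newcommand{\ep}{\varepsilon}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\biCat}{\operatorname{biCat}}
\newcommand{\biNar}{\operatorname{biNar}}

\title{Simplicial quotients of the weak order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Each lattice congruence of the weak order on a finite Coxeter group defines a fan.
We determine which of these fans are simplicial.
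A uniform argument shows that simpliciality is decided on parabolic cosets of rank three, and also by comparing two coefficients of the descent polynomial.
For Weyl groups, we turn the rank-three test into an explicit list of rules.
As applications, we show that a biCambrian fan is simplicial exactly when its Coxeter element is bipartite, and that bipartite Coxeter elements minimize its descent polynomial.
We also find the biNarayana numbers of type D.
\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{intro sec}
This paper concerns the geometry of lattice quotients of the weak order on a finite Coxeter group $W$.
A lattice congruence $\Theta$ glues the chambers of the Coxeter fan into a coarser fan $\F_\Theta$.
We call $\Theta$ \newword{simplicial} if $\F_\Theta$ is a simplicial fan.
(Definitions are collected in Section~\ref{fan sec}.)
The Cambrian congruences are simplicial \cite{RS}, but most congruences are not.
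In their study of Coxeter-biCatalan combinatorics, Barnard and Reading \cite{BR} conjectured that the bipartite biCambrian congruence is simplicial.
They settled type A by quoting a characterization of all simplicial congruences, and they pointed out that no such characterization was available even in type B.

The type-A characterization is due to Demonet, Iyama, Reading, Reiten and Thomas \cite{DIRRT} and, independently, to Hoang and M\"utze \cite{HM}.
A third proof was given by Barnard, Novelli and Pilaud \cite{BNP}.
It says that $\Theta$ is simplicial if and only if $\Theta$ is generated by contracting double join-irreducible elements.
In \cite{DIRRT}, this condition is shown to be necessary in every simply laced type, but not sufficient in type D.
A sufficient condition is also given there, namely that $\Theta$ come from an ideal of the preprojective algebra.

We give conditions that are necessary and sufficient in every type.
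Write $S$ for the simple reflections.
If $J\subseteq S$ and $w$ is the shortest element of $wW_J$, then $u\mapsto wu$ identifies $W_J$ with an interval of $W$, so $\Theta$ induces a congruence $\Theta_{w,J}$ on $W_J$.
Let $d$ be the number of atoms of $W/\Theta$, and let $h_k$ be the number of elements of $W/\Theta$ covering exactly $k$ elements.
We call $\sum_kh_kq^k$ the \newword{descent polynomial} of $\Theta$.

\begin{theorem}\label{main thm}
For a lattice congruence $\Theta$ of the weak order on a finite Coxeter group $W$, the following are equivalent.
\begin{enumerate}[\quad\rm(i)]
\item $\Theta$ is simplicial.
\item The Hasse diagram of $W/\Theta$ is a regular graph.
\item $\Theta_{w,J}$ is simplicial for every coset $wW_J$ with $|J|=3$.
\item $h_k=h_{d-k}$ for all $k$.
\item $h_1=h_{d-1}$.
\end{enumerate}
\end{theorem}

The equivalence of (i) and (ii), and the fact that they imply (iv), go back to \cite{con_app}.
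What is new is that each of (iii) and (v) is sufficient.
Applying (v) to the congruences in (iii), we obtain the classification for Weyl groups.

\begin{theorem}\label{rules thm}
A lattice congruence $\Theta$ of the weak order on a Weyl group is simplicial if and only if both of the following conditions hold.
\begin{enumerate}[\quad\rm(1)]
\item Whenever $J=\{r,s,t\}$ is of type $A_3$ with middle vertex $s$, and $w$ is shortest in $wW_J$,
\begin{align}
ws\not\equiv wsr\ \text{ and }\ ws\not\equiv wst&\quad\Longrightarrow\quad wsrt\not\equiv wsrts,\tag{A1}\\
wr\not\equiv wrs\ \text{ and }\ wt\not\equiv wts&\quad\Longrightarrow\quad wrt\not\equiv wrts.\tag{A2}
\end{align}
\item Whenever $J$ is of type $B_3$, each $\Theta_{w,J}$ satisfies the four rules \textup{(B1)--(B4)} of Proposition~\ref{B3 prop} and their antipodal images.
\end{enumerate}
\end{theorem}

In particular, (A1) and (A2) are the only rules in types A, D and E.
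They say that the double join-irreducible condition of \cite{DIRRT} becomes sufficient when it is imposed on every coset of type $A_3$.
Their form has a structural consequence.

\begin{corollary}\label{join cor}
The simplicial congruences of a Weyl group $W$ are closed under joins if and only if $W$ has no parabolic subgroup of type $B_3$.
In that case, every congruence has a unique coarsest simplicial refinement.
\end{corollary}

We then return to Coxeter-biCatalan combinatorics.
The $c$-biCambrian congruence is the meet $\Theta_c\meet\Theta_{c^{-1}}$ of two opposite Cambrian congruences.
For bipartite $c$, its descent polynomial is $\biCat(W;q)=\sum_k\biNar_k(W)q^k$.
The next theorem gives three senses in which the bipartite choice is distinguished.

\begin{theorem}\label{bicamb thm}
Let $c$ be a Coxeter element of a finite Coxeter group $W$.
\begin{enumerate}[\quad\rm(1)]
\item The $c$-biCambrian congruence is simplicial if and only if $c$ is bipartite.
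\item Its descent polynomial is coefficientwise at least $\biCat(W;q)$, and the two polynomials are equal if and only if $c$ is bipartite.
\item If $W$ is simply laced, then the bipartite biCambrian congruence is the coarsest simplicial congruence that contracts no join-irreducible element of length at most two.
\end{enumerate}
\end{theorem}

The ``if'' direction of (1) is the conjecture mentioned above.
It was already known type by type, from \cite{DIRRT} in the simply laced case and from folding and computer checks in \cite{BR} otherwise.
The proof here is uniform.
In type A, the biCambrian classes for arbitrary $c$ were enumerated by Chatel and Pilaud \cite{CP}.

The decomposition used to prove Theorem~\ref{bicamb thm} also yields the one family of biNarayana numbers left undetermined in \cite{BR}.

\begin{theorem}\label{D thm}
For $n\ge2$ and $k\ge0$,
\[\biNar_k(D_n)=\binom{2n}{2k}-\binom{2n-2}{2k-1}-2\binom{n-2}{k-1}^2.\]
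In particular, as conjectured in \cite{BR}, this is a polynomial in $n$ of degree $2k$ with leading coefficient $4^k/(2k)!$.
\end{theorem}

These results leave some things undone.
In types $H_3$ and $H_4$, the classification is the test $h_1=h_2$ on each coset of rank three, and we have not expanded the $H_3$ test into a list of rules.
Also, we make no progress on the deepest question raised in \cite{BR}, that of a uniform connection between sortable elements and antichains in the root poset.

Section~\ref{fan sec} reviews quotient fans and shards.
Theorem~\ref{main thm} is proved in Section~\ref{test sec}.
Section~\ref{rank three sec} works out the rank-three cases and proves Theorem~\ref{rules thm} and Corollary~\ref{join cor}.
Theorems~\ref{bicamb thm} and~\ref{D thm} are proved in Section~\ref{bicamb sec}.

\section{Quotient fans and shards}\label{fan sec}

\subsection{Quotient fans}
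A \newword{wall} of a full-dimensional cone is a face of codimension one.
A complete fan is \newword{simplicial} if the normals to the walls of each maximal cone are linearly independent.
The smallest cone of a fan is a subspace, and its codimension is the \newword{rank} of the fan.
Dividing by this subspace does not affect simpliciality, and we do so whenever convenient.
Every complete fan of rank at most two is simplicial.
The \newword{link} of a cone $G$ is the fan formed by the cones containing $G$, taken modulo the span of $G$.
Links in a simplicial fan are simplicial.

We identify the elements of $W$ with the chambers of the Coxeter fan, and we use the right weak order.
The following facts are from \cite[Theorem~1.1 and Sections~2--3]{con_app}.

\begin{proposition}\label{fan facts}
Let $\Theta$ be a lattice congruence on $W$.
\begin{enumerate}[\quad\rm(1)]
\item The unions of the chambers in the $\Theta$-classes are the maximal cones of a complete fan $\F_\Theta$.
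Two of them share a wall if and only if they form a cover in $W/\Theta$.
\item The maximal cones containing any given cone form an interval in $W/\Theta$.
\item If $x$ is the bottom element of its class, then $y\mapsto[y]$ is a bijection from the elements covered by $x$ to the classes covered by $[x]$.
The dual statement holds for top elements.
\end{enumerate}
\end{proposition}

A wall of a maximal cone $C$ is a \newword{lower wall} or an \newword{upper wall} according to whether the cone on its other side is below or above $C$.
The next lemma is a form of the ``bisimplicial'' property of \cite{con_app}.

\begin{lemma}\label{two-sided lemma}
Any $k$ lower walls of a maximal cone of $\F_\Theta$ intersect in a face of codimension $k$.
So do any $k$ upper walls.
\end{lemma}
\begin{proof}
By Proposition~\ref{fan facts}(3), the $k$ lower walls contain $k$ distinct walls of the bottom chamber of the class.
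That chamber is a simplicial cone.
Thus the $k$ normals are independent, and the intersection contains a cone of codimension $k$.
For upper walls, use the top chamber.
\end{proof}

The bottom cone of $\F_\Theta$ has $d$ walls, all of them upper walls, so $\F_\Theta$ has rank $d$.

\subsection{Shards}
Let $G$ be a cone of codimension two in the Coxeter fan.
The reflecting hyperplanes containing $G$ divide space into sectors.
The two that bound the sector containing the identity chamber are \newword{basic} at $G$, and each of the others is \newword{cut} along the span of $G$.
Making all such cuts divides the hyperplanes into closed pieces called \newword{shards}.
Each basic hyperplane at $G$ has a unique shard containing $G$, and we call these two shards the \newword{basic shards} at $G$.
The hyperplanes of the simple reflections are not cut, and we call them the \newword{simple shards}.

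A congruence \newword{contracts} a join-irreducible element $j$ if $j$ is congruent to the element it covers.
Otherwise, it \newword{keeps} $j$.
We use the following standard facts, which can be found in \cite[Sections~3 and~6]{shardint} and \cite{regions9}, with (4) in \cite[Theorem~6.9]{congruence}.

\begin{proposition}\label{shard facts}
Sending a join-irreducible element to the shard containing its lower wall is a bijection, by which we identify join-irreducible elements with shards.
\begin{enumerate}[\quad\rm(1)]
\item The canonical joinands of $w$ are the shards containing the lower walls of $w$.
The element $w$ is the bottom of its class if and only if all of them are kept.
\item Two adjacent chambers are in different classes if and only if the shard between them is kept.
The join of two congruences keeps exactly the shards kept by both.
\item A set $U$ of shards is the set kept by some congruence if and only if the following holds.
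Whenever a codimension-two cone $G$ of the Coxeter fan lies in the relative boundary of a shard in $U$, both basic shards at $G$ are in $U$.
\item If a simple reflection $s$ is contracted, then so is every join-irreducible element with $s$ in its support.
\end{enumerate}
\end{proposition}

\section{Two tests for simpliciality}\label{test sec}
In this section, we prove Theorem~\ref{main thm}.
The first test is local, and it holds for a class of fans defined without reference to Coxeter groups.
The second is a dimension count.

\subsection{Reduction to rank three}
Consider a complete fan, together with an acyclic orientation of the adjacency graph on its maximal cones.
The orientation divides the walls of each maximal cone into lower and upper walls.
We call the oriented fan \newword{two-sided} if it satisfies the conclusion of Lemma~\ref{two-sided lemma}.
Links in a two-sided fan are two-sided in the inherited orientation.

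\begin{lemma}\label{full lemma}
Let $C$ be a maximal cone in a two-sided fan of rank $d$.
Then $C$ has at most $d$ upper walls, and if it has exactly $d$, then it has no other walls.
The same holds for lower walls.
\end{lemma}
\begin{proof}
We may assume that the fan lies in $\R^d$.
Intersect the upper walls one at a time.
The dimension drops at every step, so no normal is in the span of the earlier ones.
Thus the normals are independent, and there are at most $d$ of them.
If there are $d$, then they define a simplicial cone $C'\supseteq C$.
Any $d-1$ of the upper walls intersect in a ray of $C$, and the $d$ rays so obtained are the extreme rays of $C'$.
Therefore $C'=C$.
\end{proof}

\begin{theorem}\label{local thm}
A two-sided fan is simplicial if and only if the link of every cone of codimension three is simplicial.
\end{theorem}
\begin{proof}
Only the ``if'' direction needs proof.
We take the fan to be of rank $d$ in $\R^d$ and argue by induction on $d$.
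The assertion is trivial for $d\le3$, so suppose $d\ge4$.
The link of each ray satisfies the hypothesis, so it is simplicial by induction.
Thus each ray of a maximal cone lies on exactly $d-1$ walls of that cone.
In other words, each maximal cone is the cone over a simple polytope of dimension $d-1\ge3$.

Suppose some maximal cone is not simplicial.
Since the orientation is acyclic, we can choose such a cone $C$ so that every cone across a lower wall of $C$ is simplicial.
The cone $C$ has at least $d+1$ walls.
By Lemma~\ref{full lemma}, at most $d-1$ of them are upper walls, so $C$ has two distinct lower walls $F_1$ and $F_2$.
Each $F_i$ is also a wall of a simplicial cone, and $F_1\cap F_2$ has codimension two.

Let $P$ be the simple polytope over which $C$ is the cone.
Then $F_1$ and $F_2$ correspond to facets of $P$ that are simplices and share a ridge.
Their vertex sets are $R\cup\{a\}$ and $R\cup\{b\}$, where $|R|=d-2$.
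Each vertex in $R$ is adjacent to $a$, to $b$, and to the other $d-3$ vertices in $R$.
Since $P$ is simple, these $d-1$ vertices are all of its neighbors.
If $P$ had a vertex outside $R\cup\{a,b\}$, then deleting $a$ and $b$ would disconnect the graph of $P$.
But the graph of a polytope of dimension at least three is $3$-connected \cite{Balinski}.
Thus $P$ has exactly $d$ vertices and is a simplex, contradicting the choice of $C$.
\end{proof}

\subsection{Rays and piecewise linear functions}
We now return to $\F_\Theta$, which we regard as a fan of rank $d\ge1$ in $\R^d$.

\begin{lemma}\label{face count}
The number of cones of codimension $k$ in $\F_\Theta$ is $\sum_i\binom ikh_i$.
In particular, $\F_\Theta$ has $d+h_{d-1}$ rays.
\end{lemma}
\begin{proof}
Let $G$ be a cone of codimension $k$, and let $C$ be the top element of the interval of maximal cones containing $G$.
Every wall of $C$ containing $G$ is a lower wall, so by Lemma~\ref{two-sided lemma}, $G$ is the intersection of exactly $k$ lower walls of $C$.
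Conversely, let $G$ be the intersection of $k$ lower walls of a maximal cone $C$.
By Lemma~\ref{full lemma}, applied to the link of $G$, no other wall of $C$ contains $G$.
Thus $C$ is the top of the interval associated to $G$.
This proves the formula.
Taking $k=d$ gives $h_d=1$, and then taking $k=d-1$ gives the number of rays.
\end{proof}

Let $\operatorname{PL}(\Theta)$ be the space of continuous functions $\R^d\to\R$ that are linear on each cone of $\F_\Theta$.
In type A, the following lemma is also a consequence of the theory of shard polytopes \cite{PPR}.

\begin{lemma}\label{PL count}
The space $\operatorname{PL}(\Theta)$ has dimension $d+h_1$.
\end{lemma}
\begin{proof}
We define a function on one maximal cone at a time, following a linear extension of $W/\Theta$.
On the first cone, there are $d$ free parameters.
Let $C$ be a later cone, with lower walls $F_1,\ldots,F_k$.
If $C'$ precedes $C$, then $C$ is not the bottom of the interval associated to $C\cap C'$, so some $F_i$ contains $C\cap C'$.
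Thus $C$ meets the union of the earlier cones in exactly $F_1\cup\cdots\cup F_k$.

Choose a basis $e_1,\ldots,e_d$ in which the span $H_i$ of $F_i$ is the $i$th coordinate hyperplane.
The function already defined gives a linear form $\lambda_i$ on each $H_i$.
The forms $\lambda_i$ and $\lambda_j$ agree on $F_i\cap F_j$, which spans $H_i\cap H_j$ by Lemma~\ref{two-sided lemma}.
An extension to $C$ is a linear form $\lambda$ with $\lambda(e_m)=\lambda_i(e_m)$ whenever $i\le k$ and $i\ne m$.
These requirements are consistent.
They determine $\lambda$ if $k\ge2$, and they leave one free parameter if $k=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main thm}]
The case $d=0$ is trivial, so assume $d\ge1$.
Every maximal cone has at least $d$ walls, with equality exactly when it is simplicial.
Since the bottom cone has $d$ walls, (i) and (ii) are equivalent.

Let $p$ be a point in the relative interior of a cone of codimension three in the Coxeter fan.
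The chambers containing $p$ form a coset $wW_J$ with $|J|=3$, and every such coset arises in this way.
Near $p$, the fan $\F_\Theta$ is obtained by gluing these chambers according to $\Theta$, so it is the product of $\F_{\Theta_{w,J}}$ with a vector space.
Thus (i) implies (iii).
Conversely, every cone of codimension three in $\F_\Theta$ has such a point $p$ in its relative interior.
Thus (iii) implies (i), by Lemma~\ref{two-sided lemma} and Theorem~\ref{local thm}.

The face numbers determine the $h_i$ by Lemma~\ref{face count}, and that lemma holds equally well with upper walls in place of lower walls.
Thus $h_k$ also counts the maximal cones with $k$ upper walls.
It follows that (i) implies (iv), and certainly (iv) implies (v).

Finally, choose a nonzero point on each ray.
Evaluation at these points is an injective linear map $\operatorname{PL}(\Theta)\to\R^{d+h_{d-1}}$.
If (v) holds, then this map is surjective by Lemma~\ref{PL count}.
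Then arbitrary values on the rays of a maximal cone extend to a linear function on that cone.
Those rays are therefore independent, and (i) holds.
\end{proof}

\begin{remark}
Quotient fans are constructed in \cite[Section~5]{con_app} for the poset of regions of any simplicial hyperplane arrangement.
The proof above applies there without change, with cosets replaced by the sets of regions containing a face of codimension three.
\end{remark}

\section{The rules in rank three}\label{rank three sec}
Suppose $W$ has rank three.
If $W$ is reducible, then every congruence is a product of congruences on the factors, so $\F_\Theta$ is a product of fans of rank at most two and is simplicial.
If $\Theta$ contracts a simple reflection, then $d\le2$, and again $\Theta$ is simplicial.
Otherwise $d=3$, and Theorem~\ref{main thm} says that $\Theta$ is simplicial if and only if the \newword{defect} $h_2-h_1$ is zero.
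Here $h_1$ counts the kept shards, and $h_2$ counts the elements of $W$ having exactly two canonical joinands, both of them kept.
We will write the defect as a sum of nonnegative terms.

\subsection{Type $A_3$}
Let $W$ be the symmetric group $S_4$, with $r=(1\,2)$, $s=(2\,3)$ and $t=(3\,4)$.
The non-simple join-irreducible elements are $rs$, $sr$, $st$, $ts$, $rst$, $tsr$, $rts$ and $srts$.

\begin{proposition}\label{A3 prop}
A congruence of type $A_3$ is simplicial if and only if it keeps $srts$ whenever it keeps $sr$ and $st$, and it keeps $rts$ whenever it keeps $rs$ and $ts$.
\end{proposition}
\begin{proof}
If a simple reflection is contracted, then both rules hold vacuously by Proposition~\ref{shard facts}(4).
Suppose all three are kept.
The permutations with two descents, and their canonical joinands, are as follows.
\[\begin{array}{llll}
3214:\ r,\,s&\quad 2143:\ r,\,t&\quad 1432:\ s,\,t\\
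2431:\ t,\,rs&\quad 4312:\ t,\,sr&\quad 3421:\ r,\,st&\quad 4213:\ r,\,ts\\
3241:\ s,\,rst&\quad 4132:\ s,\,tsr&\quad 3142:\ sr,\,st&\quad 4231:\ rs,\,ts
\end{array}\]
Let $\ep_j$ be $1$ if $j$ is kept and $0$ otherwise.
After cancellation, the defect is
\[(\ep_{sr}\ep_{st}-\ep_{srts})+(\ep_{rs}\ep_{ts}-\ep_{rts}).\]
In the language of \cite{arcs}, the arcs of $sr=3124$ and $st=1342$ are subarcs of the arc of $srts=3412$.
Likewise, the arcs of $rs=2314$ and $ts=1423$ are subarcs of the arc of $rts=2413$.
Subarcs of kept arcs are kept \cite[Theorem~4.4]{arcs}, so both terms are nonnegative.
Each vanishes exactly when the corresponding rule holds.
\end{proof}

\subsection{Type $B_3$}
Let $W$ act on $\R^3$ by signed permutations of the coordinates $(x,y,z)$, with identity chamber $0\le x\le y\le z$.
The simple shards are the planes $x=0$, $x=y$ and $y=z$.
The $26$ rays of the Coxeter fan are spanned by the nonzero vectors with entries in $\{0,\pm1\}$.

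Six of the rays belong to the identity chamber or its negative.
Among these, the planes $y=0$ and $x+y=0$ are cut at $\pm(0,0,1)$, the plane $x=z$ is cut at $\pm(1,1,1)$, and nothing is cut at $\pm(0,1,1)$.
The other $20$ rays are those in the following table, together with their negatives.
\[\begin{array}{c|l|l|l}
\text{ray}&\text{basic planes}&\text{cut planes}&\text{non-simple basic shards}\\\hline
(1,0,0)&y=0,\ \ y=z&z=0,\ \ y+z=0&\Sigma_1\\
(1,-1,-1)&x+y=0,\ \ y=z&x+z=0&\Sigma_2\\
(0,-1,0)&x=0,\ \ x=z&z=0,\ \ x+z=0&\Sigma_3\\
(1,1,0)&x=y,\ \ z=0&&\Sigma_5\\
(1,1,-1)&x=y,\ \ x+z=0&y+z=0&\Sigma_7\\
(0,1,-1)&x=0,\ \ y+z=0&&\Sigma_{10}\\
(1,-1,1)&x+y=0,\ \ x=z&y+z=0&\Sigma_2,\ \Sigma_3\\
(1,0,-1)&y=0,\ \ x+z=0&&\Sigma_1,\ \Sigma_7\\
(1,0,1)&y=0,\ \ x=z&&\Sigma_1,\ \Sigma_3\\
(1,-1,0)&x+y=0,\ \ z=0&&\Sigma_2,\ \Sigma_4
\end{array}\]
The cuts produce $20$ non-simple shards $\pm\Sigma_1,\ldots,\pm\Sigma_{10}$, where
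\[\begin{array}{ll}
\Sigma_1=\{y=0,\ x\ge0\},&\quad\Sigma_6=\{x+z=0,\ x\ge0,\ x+y\le0\},\\
\Sigma_2=\{x+y=0,\ x\ge0\},&\quad\Sigma_7=\{x+z=0,\ x\ge0,\ x+y\ge0\},\\
\Sigma_3=\{x=z,\ y\le x\},&\quad\Sigma_8=\{y+z=0,\ 0\le z\le x\},\\
\Sigma_4=\{z=0,\ y\le0\le x\},&\quad\Sigma_9=\{y+z=0,\ 0\le y\le x\},\\
\Sigma_5=\{z=0,\ x\ge0,\ y\ge0\},&\quad\Sigma_{10}=\{y+z=0,\ |x|\le y\}.
\end{array}\]

\begin{proposition}\label{B3 prop}
A congruence of type $B_3$ is simplicial if and only if it satisfies the following rules, as well as the four rules obtained by replacing each $\Sigma_i$ with $-\Sigma_i$.
\begin{enumerate}[\quad\rm(B1)]
\item If $\Sigma_2$ and $\Sigma_3$ are kept, then $\Sigma_6$ is kept.
\item If $\Sigma_1$ and $\Sigma_7$ are kept, then $\Sigma_9$ is kept.
\item If $\Sigma_1$, $\Sigma_2$ and $\Sigma_3$ are kept, then $\Sigma_8$ is kept.
\item If $\Sigma_1$ and $\Sigma_3$ are kept, then at least one of $\Sigma_2$ and $\Sigma_4$ is kept.
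\end{enumerate}
\end{proposition}
\begin{proof}
In each rule, the supports of the shards in the hypothesis cover $S$.
Thus the rules are vacuous if a simple reflection is contracted, and we may assume that all simple shards are kept.

An element with two descents is the top chamber at the ray where its lower walls meet, and its canonical joinands are the basic shards at that ray.
Every ray arises in this way exactly once, except for the three rays of the top chamber of $W$.
The three rays of the identity chamber contribute $3$ to $h_2$, and the simple shards contribute $3$ to $h_1$.
Let $\ep_i$ be $1$ if $\Sigma_i$ is kept and $0$ otherwise.
The ten rays in the table and the ten shards $\Sigma_i$ together contribute
\begin{equation}\label{B3 defect}
(\ep_2\ep_3-\ep_6)+(\ep_1\ep_7-\ep_9)+(\ep_1\ep_3+\ep_2\ep_4-\ep_4-\ep_8)
\end{equation}
to the defect.
The defect is the sum of \eqref{B3 defect} and the same expression for the $-\Sigma_i$.

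The boundary rays of $\Sigma_4$ are $(1,0,0)$ and $(0,-1,0)$.
Those of $\Sigma_6$ are $(1,-1,-1)$ and $(0,-1,0)$.
Those of $\Sigma_8$ are $(1,0,0)$ and $(1,-1,1)$, and those of $\Sigma_9$ are $(1,0,0)$ and $(1,1,-1)$.
By Proposition~\ref{shard facts}(3) and the table,
\[\ep_4\le\ep_1\ep_3,\qquad\ep_6\le\ep_2\ep_3,\qquad\ep_8\le\ep_1\ep_2\ep_3,\qquad\ep_9\le\ep_1\ep_7.\]
Thus the first two terms of \eqref{B3 defect} are nonnegative, and they vanish exactly when (B1) and (B2) hold.
The third term is $\ep_1\ep_3-\ep_8$ if $\ep_2=1$ and is $\ep_1\ep_3-\ep_4$ if $\ep_2=0$.
It is therefore nonnegative, and it vanishes exactly when (B3) and (B4) hold.
\end{proof}

Every irreducible parabolic subgroup of rank three in a Weyl group is of type $A_3$ or $B_3$.
Thus Theorem~\ref{rules thm} follows from Theorem~\ref{main thm} and Propositions~\ref{A3 prop} and~\ref{B3 prop}.

\subsection{Joins of simplicial congruences}
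Rule (B4) is the only rule with an alternative in its conclusion, and this is the reason for the exception in Corollary~\ref{join cor}.

\begin{proof}[Proof of Corollary~\ref{join cor}]
By Proposition~\ref{shard facts}(2), each instance of (A1) or (A2) says that if two specified shards are kept, then so is a third.
If two sets of shards satisfy such a rule, then so does their intersection.
Thus, when there is no parabolic subgroup of type $B_3$, joins of simplicial congruences are simplicial.
The coarsest simplicial refinement of $\Theta$ is then the join of all simplicial congruences refining $\Theta$.
(The trivial congruence is one of these.)

In type $B_3$, adjoin the simple shards to each of the sets
\[\{\Sigma_1,\Sigma_3,\Sigma_4\}\qquad\text{and}\qquad\{\Sigma_1,\Sigma_2,\Sigma_3,\Sigma_6,\Sigma_8\}.\]
Both resulting sets satisfy Proposition~\ref{shard facts}(3) and all of the rules, so they define simplicial congruences.
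Their intersection violates (B4).
For a larger Weyl group with $W_J$ of type $B_3$, pull these congruences back along the parabolic projection $W\to W_J$.
This projection is a surjective lattice homomorphism, so pulling back preserves joins and quotient lattices.
By Theorem~\ref{main thm}(ii), the pullbacks are simplicial and their join is not.
\end{proof}

\section{BiCambrian fans and biNarayana numbers}\label{bicamb sec}
The bottom elements of the classes of the $c$-Cambrian congruence are the \newword{$c$-sortable} elements.
Those of the $c$-biCambrian congruence are the \newword{$c$-bisortable} elements.
A Coxeter element is \newword{bipartite} if, in the corresponding orientation of the diagram, every vertex is a source or a sink.
The $c$-sortable elements in $W_J$ are the sortable elements for the restriction of $c$ to $J$.
Their descent generating function is the Narayana polynomial $\Cat(W_J;q)$, which is independent of $c$ and is symmetric of degree $|J|$.
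(See \cite{rsga,sortable}.)

\subsection{Blocks of canonical joinands}
Call a set of join-irreducible elements \newword{canonical} if it is the set of canonical joinands of some element of $W$.
We quote the following facts from \cite[Sections~2.2, 4.3 and~4.4]{BR}.

\begin{proposition}\label{BR facts}
Let $c$ be any Coxeter element.
\begin{enumerate}[\quad\rm(1)]
\item A subset of a canonical set is canonical, and so is a union of canonical sets with pairwise disjoint supports.
\item An element is $c$-sortable if and only if all of its canonical joinands are $c$-sortable.
It is $c$-bisortable if and only if each of its canonical joinands is $c$-sortable or $c^{-1}$-sortable.
\item The join-irreducible elements that are both $c$-sortable and $c^{-1}$-sortable are exactly the simple reflections.
\item If $c$ is bipartite and $\{j,j'\}$ is a two-element canonical set, with $j$ being $c$-sortable and $j'$ being $c^{-1}$-sortable, then $j$ and $j'$ have disjoint supports.
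\end{enumerate}
\end{proposition}

Given a canonical set, connect two of its elements when their supports intersect, and call the connected components \newword{blocks}.
A block is \newword{trivial} if it consists of one simple reflection.
A nontrivial block contains a non-simple element, and its support is a connected subset of the diagram with at least two vertices.
A block is \newword{pure} if its elements are all $c$-sortable or all $c^{-1}$-sortable.

Let $K(J)=\sum_A q^{|A|}$, summed over the canonical sets $A$ of $c$-sortable elements that form a single nontrivial block with support $J$.
By Proposition~\ref{BR facts}(1) and~(2),
\begin{equation}\label{Cat blocks}
\Cat(W_J;q)=\sum(1+q)^{|J|-\sum_i|J_i|}\prod_iK(J_i),
\end{equation}
where the sum is over all collections $\{J_i\}$ of pairwise disjoint nonempty subsets of $J$.
One term of this sum is $K(J)$ itself.
By induction on $|J|$, the polynomial $K(J)$ depends only on the Coxeter type of $W_J$, and not on $c$.
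The same induction shows that its coefficients are symmetric about $|J|/2$.

\begin{proposition}\label{pure prop}
For every $c$, the descent generating function of the $c$-bisortable elements all of whose blocks are pure is
\begin{equation}\label{biCat blocks}
\biCat(W;q)=\sum(1+q)^{|S|-\sum_i|J_i|}\prod_i2K(J_i),
\end{equation}
where the sum is over all collections $\{J_i\}$ of pairwise disjoint nonempty subsets of $S$.
\end{proposition}
\begin{proof}
By Proposition~\ref{BR facts}(3), a nontrivial pure block is of exactly one of the two kinds.
Thus the generating function is the right side of \eqref{biCat blocks}, which does not depend on $c$.
When $c$ is bipartite, Proposition~\ref{BR facts}(4) implies that every block of a $c$-bisortable element is pure.
The generating function is then $\biCat(W;q)$.
\end{proof}

\subsection{Characterizing the bipartite case}

\begin{proof}[Proof of Theorem~\ref{bicamb thm}]
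The inequality in (2) is immediate from Proposition~\ref{pure prop}.
Every term of \eqref{biCat blocks} is symmetric about $|S|/2$, and biCambrian congruences keep all simple reflections.
By Theorem~\ref{main thm}, the bipartite biCambrian congruence is simplicial.

Suppose $c$ is not bipartite.
Then some vertex $s$ has neighbors $r$ and $t$ such that $r$, $s$, $t$ occur in that order in $c$.
The element $rs$ is $c$-sortable, and $ts$ is $c^{-1}$-sortable.
We claim that $\{rs,ts\}$ is canonical.
Each canonical joinand of $rs\join ts$ lies below $rs$ or $ts$, so it is one of $r$, $rs$, $t$ and $ts$.
The parabolic projection to $W_{\{r,s\}}$ is a lattice homomorphism sending $r\join ts$ to $r$, so $rs\not\le r\join ts$.
Thus $rs$ must be a canonical joinand, and by symmetry so must $ts$.
This proves the claim.

The element $rs\join ts$ is therefore $c$-bisortable, has two descents, and has a block that is not pure.
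Thus the inequality in (2) is strict in the coefficient of $q^2$.
Now apply this conclusion to $W_J$ for $J=\{r,s,t\}$.
The restriction of the $c$-biCambrian congruence to $W_J$ is the biCambrian congruence for the restriction of $c$.
Since one-element blocks are pure, this restriction has
\[h_1=\biNar_1(W_J)=\biNar_2(W_J)<h_2.\]
By Theorem~\ref{main thm}, neither it nor the $c$-biCambrian congruence is simplicial.
We have proved (1) and (2).

For (3), let $W$ be simply laced and let $c$ be bipartite.
A join-irreducible element is \newword{double join-irreducible} if the element it covers has at most one descent.
We claim that every $c$-sortable double join-irreducible element $j$ has length at most two.
The $c$-sorting word of $j$ is a reduced word made of consecutive sets $L_1,\ldots,L_k$ of commuting letters, drawn alternately from the two parts of the bipartition, with $L_{i+2}\subseteq L_i$ and $L_k\ne\emptyset$.
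Each letter of $L_k$ is a descent of $j$, so $L_k=\{s\}$ for some $s$.
Each letter of $L_{k-1}$ is a descent of $js$, so $|L_{k-1}|\le1$.
If $k\ge3$, then $s\in L_{k-2}$, and since the word is reduced, $L_{k-1}=\{t\}$ for a neighbor $t$ of $s$.
Then $j$ has a reduced word ending in $sts=tst$, so it has two descents, which is impossible.
Thus $k\le2$, and the claim follows.

Let $\Theta$ be a simplicial congruence contracting no join-irreducible element of length at most two.
By \cite{DIRRT}, every congruence of a simply laced Weyl group whose quotient has a regular Hasse diagram is generated by contracting double join-irreducible elements.
By the claim, none of the generators of $\Theta$ is $c$-sortable or $c^{-1}$-sortable.
Thus $\Theta$ refines $\Theta_c\meet\Theta_{c^{-1}}$.
The latter congruence is simplicial, and it keeps every join-irreducible element of length at most two.
\end{proof}

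\subsection{The biNarayana numbers of type D}

\begin{proof}[Proof of Theorem~\ref{D thm}]
For $D_2=A_1\times A_1$, the formula gives $1,2,1$, as it should.
Set $\sigma=(1+q)x$ and $\Delta=(1-\sigma)^2-4qx^2$.
The usual generating function for Narayana polynomials, and the formula $\biNar_k(A_n)=\binom nk^2$ from \cite{BR}, give
\[N:=\sum_{n\ge0}\Cat(A_n;q)x^n=\frac{1-\sigma-\sqrt\Delta}{2qx^2},\qquad
M:=\sum_{n\ge0}\biCat(A_n;q)x^n=\frac1{\sqrt\Delta}.\]
Direct calculation shows that
\begin{equation}\label{MN}
\frac{2M}N=1+(1-\sigma)M\qquad\text{and}\qquad x\frac{d}{dx}(x^2N)=x^2N(1+M).
\end{equation}

For $n\ge3$, view the diagram of $D_n$ as a central vertex attached to two leaves and to a path with $n-3$ vertices.
We sort the terms of \eqref{Cat blocks} and \eqref{biCat blocks} according to whether the central vertex lies in some $J_i$, with $x$ marking vertices.
If it does not, then it and the two leaves contribute a factor $\sigma^3$.
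If it does, then that set $J_i$ contains some of the two leaves and an initial segment of the path.
Let $E$ be the sum of $K(J_i)x^{|J_i|}\sigma^m$ over all such configurations, where $m$ is the number of the two leaves lying outside $J_i$.
In both cases, what remains of the diagram is a path of arbitrary length.
Thus
\[X:=\sum_{n\ge3}\Cat(D_n;q)x^n=(\sigma^3+E)N,\qquad Y:=\sum_{n\ge3}\biCat(D_n;q)x^n=(\sigma^3+2E)M.\]
Eliminating $E$, we obtain $Y=2MX/N-\sigma^3M$.

The type-D Narayana polynomial \cite{rsga} is $\sum_k\binom nk^2q^k-nq\Cat(A_{n-2};q)$ for $n\ge2$.
By the second identity in \eqref{MN},
\[X=M-1-\sigma-\sigma^2-qx^2N(1+M).\]
Now the first identity in \eqref{MN} gives
\begin{align*}
Y&=\bigl(1+(1-\sigma)M\bigr)(M-1-\sigma-\sigma^2)-2qx^2M(1+M)-\sigma^3M\\
&=\frac{1-\sigma}\Delta-\frac{2qx^2}\Delta-2qx^2M-1-\sigma-\sigma^2.
\end{align*}
Since $\Delta=\bigl(1-(1+\sqrt q)^2x\bigr)\bigl(1-(1-\sqrt q)^2x\bigr)$, partial fractions show that the coefficient of $q^kx^n$ is $\binom{2n}{2k}$ in $(1-\sigma)/\Delta$ and is $\binom{2n-2}{2k-1}$ in $2qx^2/\Delta$.
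In $2qx^2M$, it is $2\binom{n-2}{k-1}^2$.
This proves the formula.
For $k\ge1$, its three terms are polynomials in $n$ of degrees $2k$, $2k-1$ and $2k-2$, and for $k=0$ its value is $1$.
The last assertion of the theorem follows.
\end{proof}

\end{document}
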